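\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Improved Observability of Light Charged Higgs Decay to Muon at LHC\\
from the Top Quark Mass Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $t\ra H^+b$, $H^+\ra\mu^+\nu$ is studied in top quark pair events at
14 TeV with 300 fb$^{-1}$. The existing analysis of this channel gives
$S/\sqrt B=0.66$ and $S/B=3\times10^{-4}$ at $m(H^\pm)=150$ GeV. We introduce a
selection based on a transverse estimate of the muon energy in the top rest
frame. Unlike the transverse mass, this estimate has a response to missing
momentum errors that is bounded uniformly in the boost. We bound the signal
efficiency from below and the irreducible background efficiency from above, for
any top momentum distribution and including the $W$ width. For the same cross
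sections, $S/\sqrt B$ at 150 GeV is at least 7.4 with exact momenta. With $b$-jet
errors of up to 20\%, it is at least 5.2 (4.0) for a recoil resolution of
15 (20) GeV, and $S/B$ exceeds 7\%. A smaller gain is found at 120 GeV. The bounds
are analytic. They assume leading order decays, correct jet assignment and
factorized detector acceptances, and they omit reducible backgrounds.
\end{abstract}

\maketitle

\section{Introduction}

The LHC has produced several hundred million top quark pairs in each of its
general purpose detectors, which brings very rare top decays within reach. Any
model with a second Higgs doublet contains a charged Higgs boson, and if this
boson is light it appears in $t\ra H^+b$.

The searches concentrate on its decays to $\tau\nu$ and to quarks. With
140 fb$^{-1}$, ATLAS limits BR$(t\ra H^+b)\times$BR$(H^+\ra\tau\nu)$ to between
0.27\% and 0.02\% for masses of 80--160 GeV \cite{atlastau}. CMS has recently
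updated the search in the $c\bar s$ mode \cite{cmscs}. These limits leave the muon
mode open when the couplings are not proportional to the lepton masses. Benbrik
et al.\ showed that $H^+\ra\mu\nu$ can dominate in the type III two Higgs doublet
model, and gave rates and benchmarks without a background analysis
\cite{benbrik}.

To our knowledge, the sensitivity to this decay in top pair events has been
estimated only by Hashemi \cite{hashemi}. That generator level study counts events
over the semileptonic $t\bar t$ background. For $\tan\beta=20$ and 300 fb$^{-1}$ it
finds $S/\sqrt B=4.8$, 4.4, 3.2 and 0.66 at $m(H^\pm)=80$, 100, 120 and 150 GeV,
with $S/B$ of about 0.002 or less. It reports no sizable gain from a harder cut on
the transverse mass $m_T$.

The usual way to separate a heavier state from the $W$ is the edge of $m_T$, which
is stable under boosts \cite{snv}. Missing momentum errors carry $W$ events over
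this edge, and Nachman and Lester proposed weighting such variables by their
resolution \cite{nl}. Other mass bounds follow from imposing further constraints
\cite{guide}. The closest to ours is that of Gross and Vitells \cite{gv}. They use
the top mass and the $b$-jet momentum to obtain an \emph{upper} bound on the charged
Higgs mass in leptonic $\tau$ decays. The $W$ background populates the whole signal
range of that variable.

In this paper their construction is applied to the muon and combined with the
$b\mu$ invariant mass. This gives a \emph{lower} bound on the $\mu\nu$ mass, which
can remove on-shell $W$ bosons. We derive the distribution of the new variable and
its response to measurement errors, and obtain efficiency bounds that need no
production model. At 150 GeV the significance exceeds that of Ref.~\cite{hashemi}
by a factor of at least 6, and $S/B$ by a factor above 200, in the model specified
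below. No events are simulated. All numbers come from the displayed formulas, with
one-dimensional integrals done in closed form or by Simpson's rule and rounded in
the unfavourable direction.

\section{Signal and Background Identification and Modelling}
\label{model}

One top quark decays hadronically and the other to $b\mu\nu$, through $H^\pm$ in
the signal and through $W^\pm$ in the background. We take $m_t=175$ GeV and the
rates in Tab.~\ref{xsec} from Ref.~\cite{hashemi}, and use $m_W=80.4$ GeV and
$\Gamma_W=2.085$ GeV.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
 & Signal, 120 GeV & Signal, 150 GeV & Background\\ \hline
$\sigma\times$BR & 149 fb & 38 fb & 124 pb\\ \hline
Muon acceptance $a_\mu$ & 0.855 & 0.91 & set to 1\\ \hline
$300\ {\rm fb}^{-1}\times\sigma\times{\rm BR}\times\epsilon_0a_\mu$
 & 6382 & 1732 & $6.213\times10^6$\\ \hline
\end{tabular}
\caption{Rates, and event numbers before the kinematic selection.\label{xsec}}
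\end{table}

From here on $m_t=1$ unless units are shown. Define
\be
y=m_{\mu\nu}^2,\quad z=m_{b\mu}^2,\quad u=y+z,\quad
h=m_{H^\pm}^2,\quad w=m_W^2=0.2111,\quad g=m_W\Gamma_W=0.005474 .
\ee
The model consists of three assumptions.

(i) \emph{Decay.} The top quark is on shell and unpolarized. It decays at leading
order to massless particles, and its $b$ jet is correctly assigned. Its momentum
distribution is arbitrary and may differ between signal and background. In the top
rest frame the muon has energy $u/2$, and the orientation of the decay is isotropic
and independent of $(y,z)$. In the signal $y=h$ and $z$ is uniform on $[0,1-h]$. In
the background the $V-A$ matrix element
$(p_t\cdot p_\mu)(p_b\cdot p_\nu)$ gives the probability density
\be
\rho(y,z)=\frac{C\,u(1-u)}{(y-w)^2+g^2},\qquad 0<y<u<1 .
\label{rho}
\ee
Its normalization is
$C^{-1}=\frac16\int_0^1dy\,(1-y)^2(1+2y)/[(y-w)^2+g^2]=83.4$, so $C<0.0120$.

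(ii) \emph{Measurement.} The muon is measured exactly. The transverse momentum of
the top quark,
\be
\vec P=\vec p_T^{\,\mu}+\vec p_T^{\,b}+\vec p_T^{\rm\,miss},
\ee
is minus the recoil of the rest of the event, so errors on the $b$ jet cancel in
it. It is measured as $\vec P+\vec\delta$, where $\vec\delta$ is an isotropic
Gaussian of width $\Delta$ per component. The $b$-jet four-momentum is multiplied
by a factor $\zeta\in[0.8,1.2]$, which has median 1 and an otherwise arbitrary
distribution. The two errors are independent of each other and of the kinematics.
We consider $\Delta=15$ GeV and 20 GeV, and also exact momenta ($\Delta=0$,
$\zeta=1$).

(iii) \emph{Acceptance.} The remaining requirements act as overall factors. For
the hadronic top we use the product of the jet multiplicity, jet separation and
mass window efficiencies of Ref.~\cite{hashemi}. Its smallest value among the
samples of that study is $0.525\times0.88\times0.806=0.372$. A further jet must be
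$b$-tagged, with the same 50\% efficiency as there. We assume a factor 0.9 for this
jet to be central and separated from the other objects. The common factor is then
$\epsilon_0=0.167$. The acceptance $a_\mu$ for $p_T^\mu>30$ GeV and
$|\eta^\mu|<2.5$ is also taken from Ref.~\cite{hashemi}, and is applied to the
signal only.

\section{Event Analysis and Selection}

Write $\vec p$ for the muon transverse momentum and define
\be
K=2\left(\sqrt{1+P^2}\;|\vec p\,|-\vec P\cdot\vec p\right).
\label{K}
\ee
This is the minimum of $2p_t\cdot p_\mu=y+z$ over the unknown top rapidity, so
$K-z\le y$. If the muon is replaced by the $b$ jet in Eq.~(\ref{K}), $1-K$ becomes
the squared transverse mass of Ref.~\cite{gv}.

We replace the missing energy and $m_T$ cuts of Ref.~\cite{hashemi} by
\be
K^{\rm meas}>c\,(h+z^{\rm meas}),\qquad z^{\rm meas}<z_0,\qquad c=0.85 .
\label{cut}
\ee
Here $z_0=0.32$ at 150 GeV and $z_0=0.16$ at 120 GeV, that is, $m_{b\mu}<99$ GeV
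and 70 GeV. The tagged jet must have $p_T>20$ GeV, as in Ref.~\cite{gv}. We apply
this threshold to the true momentum in the signal and ignore it in the background.

\paragraph*{Distribution of $K$.}
Boost along the beam until the top has no longitudinal momentum, and take $\vec P$
along the first axis. Put $\gamma=\sqrt{1+P^2}$ and $\beta=P/\gamma$. If $\vec n$
is the muon direction in the top rest frame, then
$\vec p=\frac u2(\gamma(n_1+\beta),n_2)$. Any $\vec p\ne0$ can also be written
uniquely, with $x>0$, as
\be
\vec p=\frac{ux}{2}\bigl(\gamma(\cos\phi+\beta),\ \sin\phi\bigr),\qquad
|\vec p\,|=\frac{ux}{2}\gamma J,\qquad J=1+\beta\cos\phi ,
\label{coord}
\ee
because this is a boost of the null vector $\frac{ux}2(1,\cos\phi,\sin\phi)$ in
$2+1$ dimensions. Substitution in Eq.~(\ref{K}) gives
\be
K=(y+z)\,x .
\ee
Comparing the two forms of $\vec p$ gives $n_1=x\cos\phi-(1-x)\beta$ and
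$n_2=x\sin\phi$. Hence
\be
dn_1dn_2=xJ\,dx\,d\phi,\qquad n_3^2=(1-x)\left[2xJ+(1-x)/\gamma^2\right].
\ee
It follows that $0<x\le1$, and that $(x,\phi)$ is independent of $(y,z)$ with
density $xJ/(2\pi|n_3|)$. Since $1/\gamma^2\le2(1-\beta)\le2J$, the square bracket
lies between $2xJ$ and $2J$. Therefore
\be
\frac{\sqrt J}{2\pi}\,\frac{x}{\sqrt{2(1-x)}}\ \le\ \frac{d\,{\rm Pr}}{dx\,d\phi}\
\le\ \frac{\sqrt J}{2\pi}\sqrt{\frac{x}{2(1-x)}} .
\label{dens}
\ee
The azimuthal average of $\sqrt J$ is a power series in $\beta^2$ whose
nonconstant terms are negative, so it is concave in $\beta^2$. It equals 1 at
$\beta=0$ and $2\sqrt2/\pi>0.9$ at $\beta=1$. Thus
\be
1-0.1\beta^2\le\langle\sqrt J\,\rangle\le1 .
\label{J}
\ee
The variable $x$ has a Jacobian peak at 1 which hardly depends on the boost.

\paragraph*{Response to errors.}
Let $R=K(\vec P+\vec\delta)/K(\vec P)$ and $X=xR$, so that
$K^{\rm meas}=(y+z)X$. The factor $X$ is again independent of $(y,z)$.
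Differentiating Eq.~(\ref{K}) and using Eq.~(\ref{coord}),
\be
\vec v\equiv\nabla_{\!P}\ln K=-(\cos\phi/\gamma,\ \sin\phi),\qquad
v^2=J(2-J)\le1 .
\ee
The bound $|\vec v|\le1$ holds at every $\vec P$. In addition, $K$ is convex in
$\vec P$, and
$[1+(\vec P+\vec\delta)^2]^{1/2}\le\gamma+(2\vec P\cdot\vec\delta+\delta^2)/2\gamma$.
These three facts give
\be
R\le e^{|\vec\delta|},\qquad
1+\vec v\cdot\vec\delta\ \le\ R\ \le\ 1+\vec v\cdot\vec\delta+\tfrac12J\delta^2 .
\label{R}
\ee

An on-shell $W$ passes Eq.~(\ref{cut}) only if $X>c(h+z_0)/(w+z_0/\zeta)$. For the
150 GeV selection this requires $|\vec\delta|>91$ GeV if $\zeta=1$, and
$|\vec\delta|>67$ GeV if $\zeta=0.8$, \emph{at any boost}. A cut on $m_T$ has no
such protection. For a muon and a neutrino that are back to back,
$m_T^2=4p_T^\mu p_T^{\rm miss}$. With a 200 GeV muon, an error of about 13 GeV
moves $m_T$ from $m_W$ to 130 GeV, and the error needed falls as $1/p_T^\mu$.

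We need two estimates for $X$. First, use $R^n\le e^{n(R-1)}$, the last inequality
in Eq.~(\ref{R}), and Gaussian integration at fixed $\phi$. For $2n\Delta^2<1$,
\be
\ln\langle R^n\rangle\le-\ln(1-nJ\Delta^2)+\frac{n^2\Delta^2J(2-J)}{2(1-nJ\Delta^2)}
\le\frac{\Delta^2\,[(n+n^2)J-n^2J^2/2]}{1-2n\Delta^2}.
\ee
The last square bracket is at most $(n+1)^2/2$. With Eqs.~(\ref{dens}) and
(\ref{J}) this yields
\be
\langle X^n\rangle\le\mu_n\exp\frac{(n+1)^2\Delta^2}{2-4n\Delta^2},\qquad
\mu_n=\sqrt{\frac\pi2}\;\frac{\Gamma(n+3/2)}{\Gamma(n+2)} ,
\label{mom}
\ee
where $\mu_5<0.5012$ and $\mu_7<0.4363$.

Second, Eq.~(\ref{dens}) gives ${\rm Pr}(x>e^{-s})\le\sqrt{2s}$ for $s\ge0$. Let
$Y>1$ and $L=\ln Y$. The event $X>Y$ requires $x>e^{L-|\vec\delta|}$, and
${\rm Pr}(|\vec\delta|>r)=e^{-r^2/2\Delta^2}$. Hence
\be
{\rm Pr}(X>Y)\le\int_0^\infty\frac{ds}{\sqrt{2s}}\,e^{-(L+s)^2/2\Delta^2}
\le\Delta\sqrt{\frac{\pi}{2L}}\;e^{-L^2/2\Delta^2}\equiv U(Y).
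\label{tail}
\ee

\paragraph*{Signal efficiency.}
Suppose that $\zeta\le\zeta_1$, where $\zeta_1$ is 1 or 1.2, and set
\be
z_s=\min(1-h,\ z_0/\zeta_1),\qquad c'=c\,\frac{h+\zeta_1z_s}{h+z_s},\qquad k=1-c' .
\ee
Every signal event with $z<z_s$ and $X>c'$ satisfies Eq.~(\ref{cut}). We first
bound the probability of $X>c'$, and then include the conditions on the $b$ jet.

The vector $\vec v$ does not depend on $x$. At fixed $\beta$, Eqs.~(\ref{dens})
and (\ref{R}) therefore give
${\rm Pr}(X>c')\ge\langle\sqrt J\,F(\vec v\cdot\vec\delta)\rangle$, averaged over
$\vec\delta$ and over uniform $\phi$. Here $F(s)=0$ for $s\le-k$, and otherwise
\be
F(s)=\int_{c'/(1+s)}^1\frac{x\,dx}{\sqrt{2(1-x)}}
=\sqrt{2(k+s)}\;\frac{2(1+s)^{-1/2}+c'(1+s)^{-3/2}}{3}.
\ee
The last factor is convex, and its logarithmic slope at $s=0$ lies between $-5/6$
and 0. Replace it by its tangent. For $\alpha=|s|/k\le1$ this gives
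\be
\frac{F(s)+F(-s)}{2F(0)}\ge\frac{\sqrt{1+\alpha}+\sqrt{1-\alpha}}2
-\frac{5k\alpha}{12}\left(\sqrt{1+\alpha}-\sqrt{1-\alpha}\right)
\ge1-(0.3+0.6k)\,\alpha^2 .
\ee
The second step uses that the first term is concave in $\alpha^2$ and that
$\sqrt{1+\alpha}-\sqrt{1-\alpha}\le\sqrt2\,\alpha$. For $\alpha>1$ the bound at
$\alpha=1$ still holds, because $F$ is increasing. Now $\vec v\cdot\vec\delta$ is a
centred Gaussian of width at most $\Delta$, so
\be
{\rm Pr}(X>c')\ge(1-0.1\beta^2)\,G,\qquad
G=\sqrt{2k}\left(1-\frac k3\right)\Bigl[1-(0.3+0.6k)\,M(k/\Delta)\Bigr].
\label{G}
\ee
The function $M(r)=2Q(r)+[1-2Q(r)-2r\varphi(r)]/r^2$ is the mean of
$\min(1,\xi^2/r^2)$ for a standard normal $\xi$, whose density is $\varphi$ and
whose upper tail is $Q$.

The $b$ quark has energy $E_b=(1-h)/2$ in the top frame. The ratio
$\tau=20\ {\rm GeV}/E_b$ is 0.4314 at 120 GeV and 0.8615 at 150 GeV. A $b$
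direction $\vec n'$ fails the threshold if
$\gamma^2(n_1'+\beta)^2+n_2'^{\,2}<\tau^2$. Let $f$ be the fraction of the sphere
on which this happens. Failure requires $n_1'<\tau/\gamma-\beta$, so
\be
f\le\tfrac12(1-\beta+\tau/\gamma).
\label{f1}
\ee
For a bound uniform in $\beta$, fix $n_2'=q$, which is uniformly distributed. Put
$a=\sqrt{\tau^2-q^2}=\tan\omega$, $r=\sqrt{1-q^2}$ and $\beta=\sin\theta$. On the
remaining circle, of radius $r$, failure means that $-n_1'$ lies between the two
values $\sin\theta\pm a\cos\theta$.

While the upper value is below $r$, the failing fraction of the circle is
$[\chi(\theta+\omega)-\chi(\theta-\omega)]/\pi$, where
$\chi(\theta)=\arcsin[\sin\theta/(r\cos\omega)]$. This grows with $\theta$, because
$\chi'$ is even and increases with the modulus of its argument. Once the upper value
reaches $r$ it stays at or above $r$, since it is concave in $\theta$ and equals 1
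at $\theta=\pi/2$. The lower value keeps rising, so the fraction then falls. The
maximum is at the transition, $\cos\theta=(\tau+ar)/(1+a^2)$, which gives
\be
f\le\frac2\pi\int_0^\tau dq\,\arcsin\sqrt{\frac{a(\tau+ar)}{r(1+a^2)}} .
\label{f2}
\ee
The right-hand side is below 0.14 at 120 GeV and below 0.585 at 150 GeV.

The muon and $b$ directions are correlated. Fix $\vec n$, and let
$A=(1-\vec n\cdot\vec n')/2$ be the solid angle fraction of the cap around $\vec n$
that reaches $\vec n'$. Kinematics gives $z=(1-h)(h+z)A$. As $z$ is uniform, $A$ has
the cumulative distribution
\be
\Psi(A)=\frac{hA}{1-(1-h)A},
\ee
and the azimuth around $\vec n$ is uniform. The condition $z<z_s$ is
$A<A_1=z_s/[(1-h)(h+z_s)]$. The density $\Psi'$ increases with $A$, so a set of area
fraction $f$ removes the most probability when it lies at the rim of this cap. For
every $\vec n$, the $b$ jet therefore meets both conditions with probability at
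least $\Psi(A_1-f)$.

Let $N$ be a lower bound on $(1-0.1\beta^2)\Psi(A_1-f)$ for all $\beta$. At 120 GeV
we use $0.9\,\Psi(A_1-0.14)$. At 150 GeV, Eq.~(\ref{f2}) gives
$0.964\,\Psi(0.415)>0.330$ for $\beta\le0.6$, and Eq.~(\ref{f1}) gives
$0.9\,\Psi(0.455)>0.342$ for $\beta\ge0.6$. At least half of the events have
$\zeta\le1$, so
\be
\epsilon_S\ge\tfrac12\left[(NG)_{\zeta_1=1}+(NG)_{\zeta_1=1.2}\right].
\ee
For exact momenta $\epsilon_S\ge(NG)_{\zeta_1=1}$. Table~\ref{sig} lists the
values.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$m(H^\pm)$ & \multicolumn{2}{c|}{120 GeV} & \multicolumn{2}{c|}{150 GeV}\\ \hline
$\zeta_1$ & 1 & 1.2 & 1 & 1.2\\ \hline
$k$ & 0.15 & 0.1124 & 0.15 & 0.1049\\
$A_1$ & 0.479 & 0.417 & 1 & 1\\
$N$ & 0.174 & 0.137 & 0.330 & 0.330\\ \hline
$G$, exact momenta & 0.520 & -- & 0.520 & --\\
$G$, $\Delta=15$ GeV & 0.463 & 0.388 & 0.463 & 0.372\\
$G$, $\Delta=20$ GeV & 0.438 & 0.368 & 0.438 & 0.353\\ \hline
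$\epsilon_S$, exact momenta & \multicolumn{2}{c|}{$\ge0.090$} & \multicolumn{2}{c|}{$\ge0.171$}\\
$\epsilon_S$, $\Delta=15$ GeV & \multicolumn{2}{c|}{$\ge0.066$} & \multicolumn{2}{c|}{$\ge0.137$}\\
$\epsilon_S$, $\Delta=20$ GeV & \multicolumn{2}{c|}{$\ge0.063$} & \multicolumn{2}{c|}{$\ge0.130$}\\ \hline
\end{tabular}
\caption{Signal efficiency of Eq.~(\ref{cut}) and the $b$-jet threshold.\label{sig}}
\end{table}

\paragraph*{Background efficiency.}
At fixed $X$ and $\zeta$, a background event passes Eq.~(\ref{cut}) if
\be
z<z_1\equiv z_0/\zeta,\qquad y-w>d(z)\equiv c(h+\zeta z)/X-w-z .
\ee
Let $\Pi(X,\zeta)$ be the probability of this region under Eq.~(\ref{rho}). It
vanishes for $X\le ch$, increases with $X$ and decreases with $\zeta$. By
independence and the median condition,
\be
\epsilon_B\le\langle\bar\Pi(X)\rangle,\qquad
\bar\Pi(X)=\tfrac12\left[\Pi(X,1)+\Pi(X,0.8)\right].
\ee

If $d>0$ on $[0,z_1]$, we drop $g^2$ from Eq.~(\ref{rho}) and integrate over $y$:
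\be
\Pi\le C\int_0^{z_1}dz\,T\bigl(w+z,d(z)\bigr),\qquad
T(s,d)=\frac{s(1-s)}{d}+(1-2s)\ln\frac{1-s}{d}-1+d ,
\label{Pi1}
\ee
with $T=0$ for $d\ge1-s$. This bound is convex in $X$. To see this, note that at
fixed $z$ the derivative $\partial T/\partial X$ is a positive constant times
$u^3(1-u)/(u-s)^2$, evaluated at $u=c(h+\zeta z)/X$. This expression decreases with
$u$ if $3/u\le1/(1-u)+2/(u-s)$. For $u\le3s$ the last term alone suffices. For
$u>3s>1/2$ we have $1/(1-u)>1/u$ and $2/(u-s)>2/u$.

Near the $W$ pole and beyond it we keep the width and use $u(1-u)\le1/4$:
\be
\Pi\le\frac{Cz_1}{4}\,\frac{\Omega(d(0))-\Omega(d(z_1))}{d(0)-d(z_1)},\qquad
\Omega(d)=\frac dg\,{\rm arccot}\,\frac dg+\frac12\ln(d^2+g^2),
\label{Pi2}
\ee
where arccot takes values in $(0,\pi)$. Table~\ref{bkg} lists both bounds.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$X$ & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 1.0 & 1.1 & 1.2 & 1.3 & 1.4\\ \hline
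$10^4\,\bar\Pi$, 120 GeV & 0.24 & 1.6 & 4.3 & 8.4 & 14.1 & 22.1 & 34.3 & 57 & &\\
$10^4\,\bar\Pi$, 150 GeV & 0 & 0 & 0.05 & 0.54 & 2.05 & 5.3 & 10.7 & 19.2 & 32.5 & 59.2\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$(X_j,\Pi_j)$ & $j=1$ & $j=2$ & $j=3$ & $j=4$\\ \hline
120 GeV & (1.25, 0.009) & (1.3, 0.016) & (1.4, 0.058) & (1.5, 0.12)\\
150 GeV & (1.45, 0.013) & (1.5, 0.033) & (1.6, 0.086) & (1.7, 0.14)\\ \hline
\end{tabular}
\caption{Upper bounds on $\bar\Pi(X)$ from Eq.~(\ref{Pi1}) (top), and upper bounds
$\Pi_j$ on $\bar\Pi(X_j)$ from Eq.~(\ref{Pi2}) (bottom).\label{bkg}}
\end{table}

By convexity, $\bar\Pi$ lies below the chords that join $(ch,0)$ and the successive
nonzero entries of the upper table. These chords lie below $DX^n$ for $X\le X_0$,
where
\be
(D,n,X_0)=(2.7\times10^{-3},\,5,\,1.2)\ \ \text{at 120 GeV},\qquad
(5.8\times10^{-4},\,7,\,1.4)\ \ \text{at 150 GeV}.
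\ee
For each chord it is enough to check the ends and the point where the two slopes
agree. The tightest cases, in units of $10^{-4}$, are $6.04<6.08$ at $X=0.7424$ for
120 GeV and $7.93<8.09$ at $X=1.0487$ for 150 GeV.

Above $X_0$ we use the monotonicity of $\bar\Pi$. Set $\Pi_0=DX_0^n$ and $\Pi_5=1$.
For every $X$, the value $\bar\Pi(X)$ is then at most $DX^n$ plus the sum of
$\Pi_{j+1}-\Pi_j$ over those $j$ with $X_j<X$. Equations (\ref{mom}) and
(\ref{tail}) give
\be
\epsilon_B\le D\mu_n\exp\frac{(n+1)^2\Delta^2}{2-4n\Delta^2}
+\sum_{j=0}^4(\Pi_{j+1}-\Pi_j)\,U(X_j).
\label{eB}
\ee
For example, at 150 GeV with $\Delta=20$ GeV the two terms are $4.22\times10^{-4}$
and $0.74\times10^{-4}$. The bound includes the whole Gaussian tail of the recoil
error and the whole $W$ line shape.

\paragraph*{Significance.}
Multiplying the efficiencies by the event numbers of Tab.~\ref{xsec} gives
Tab.~\ref{res}. The last column, $Z_{1\%}=S/\sqrt{B+(0.01B)^2}$, shows the effect
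of an assumed 1\% uncertainty on the background.

\begin{table}[h]
\begin{tabular}{|c|l|c|c|c|c|c|c|}
\hline
$m(H^\pm)$ & Analysis & $10^4\epsilon_B$ & $S$ & $B$ & $S/B$ & $S/\sqrt B$ & $Z_{1\%}$\\
\hline
150 GeV & Ref.~\cite{hashemi} & & 1379 & $4.315\times10^6$ & 0.0003 & 0.66 & 0.03\\
 & Exact momenta & 2.54 & 296 & 1580 & 0.18 & 7.4 & 6.9\\
 & $\Delta=15$ GeV & 3.31 & 237 & 2060 & 0.11 & 5.2 & 4.7\\
 & $\Delta=20$ GeV & 4.97 & 225 & 3090 & 0.072 & 4.0 & 3.5\\ \hline
120 GeV & Ref.~\cite{hashemi} & & 6616 & $4.315\times10^6$ & 0.0015 & 3.2 & 0.15\\
 & Exact momenta & 13.6 & 574 & 8450 & 0.067 & 6.2 & 4.5\\
 & $\Delta=15$ GeV & 17.7 & 421 & 11000 & 0.038 & 4.0 & 2.7\\
 & $\Delta=20$ GeV & 37.3 & 402 & 23200 & 0.017 & 2.6 & 1.4\\ \hline
\end{tabular}
\caption{Results for 300 fb$^{-1}$. In the new rows, $\epsilon_B$ and $B$ are upper
bounds and the other entries are lower bounds, within the model of
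Sec.~\ref{model}.\label{res}}
\end{table}

\section{Discussion of the Accuracy and Consistency of the Results}

The efficiency bounds hold at each top momentum separately. Parton densities, scale
choices and initial state radiation cannot weaken them by changing the top
spectrum. As a check, the density of $x$ at $\beta=0$ reduces to the familiar
$x/\sqrt{1-x^2}$. The event numbers are large enough for the Gaussian estimate of
the significance. The Poisson expression $\{2[(S+B)\ln(1+S/B)-S]\}^{1/2}$ turns the
entry 5.2 into 5.1.

The comparison with Ref.~\cite{hashemi} uses the same rates, luminosity, tagging
efficiency and background process, but the two treatments differ. That study
includes showering and jet finding, and has no detector smearing. Ours includes
smearing, and has no radiation in the decay. We also lower the threshold of the
tagged jet from 30 to 20 GeV. A production independent bound at 150 GeV needs this
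change, because the $b$ quark has only 23 GeV in the top frame.

The factors $\epsilon_0$ and $a_\mu$ are inputs, and a real detector may give
smaller ones. The ratio $S/\sqrt B$ scales as $a_\mu\sqrt{\epsilon_0}$, while $S/B$
does not depend on $\epsilon_0$. At 150 GeV and $\Delta=20$ GeV, $\epsilon_0$ would
have to fall by a factor of 37 to bring the bound down to 0.66.

We have not bounded the contributions of wrong jet assignments, hard gluons lost
from the $b$ jet, $b$-jet errors above 20\% or non-Gaussian recoil errors.
Dileptonic $t\bar t$, $\tau$ decays, single top, $W$+jets and multijet events are
omitted, as they are from the yields of Ref.~\cite{hashemi}. All of these matter
more after a tight selection, and a detector simulation is needed to assess them.
Table~\ref{res} shows how much extra background can be tolerated at 150 GeV for a
fixed signal. With $\Delta=15$ GeV, $S/\sqrt B$ stays above 3 if the background is
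tripled. With $\Delta=20$ GeV, it stays above 0.66 until about $1.1\times10^5$
events are added, which is over 35 times the bound on $B$.

The gain decreases as $m(H^\pm)$ approaches $m_W$. At 120 GeV with $\Delta=20$ GeV
our bound on $S/\sqrt B$ is below the earlier value, and only the gains in $S/B$ and
$Z_{1\%}$ are established. We claim no improvement at 80 or 100 GeV.

Finally, the $\tan\beta=20$ points behind Tab.~\ref{xsec} are now excluded by the
$\tau\nu$ search \cite{atlastau}, so they serve only as reference rates. The model
independent quantity is
${\cal B}_\mu={\rm BR}(t\ra H^+b)\,{\rm BR}(H^+\ra\mu\nu)$. For small
BR$(t\ra H^+b)$, the inputs of Ref.~\cite{hashemi} give
$\sigma\times{\rm BR}=2\times879\ {\rm pb}\times0.68\times{\cal B}_\mu$. At 150 GeV
that analysis needs ${\cal B}_\mu=2.4\times10^{-4}$ to reach $S/\sqrt B=5$. With
Eq.~(\ref{cut}), $3.1\times10^{-5}$ suffices for $\Delta=15$ GeV and
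$4.0\times10^{-5}$ for $\Delta=20$ GeV. This range is relevant to models with an
enhanced muon coupling \cite{benbrik}.

\section{Conclusions}

The top mass constraint and the $b\mu$ mass give a discriminant for
$H^\pm\ra\mu\nu$ whose measured value factorizes as
$(m_{\mu\nu}^2+m_{b\mu}^2)X$. The factor $X$ peaks near 1 at every boost, and a
recoil error $\vec\delta$ raises it by at most a factor $e^{|\vec\delta|/m_t}$.
These properties give efficiency bounds that hold for any top momentum distribution.

Within the stated model, the significance for a 150 GeV charged Higgs rises from
0.66 to at least 7.4 with exact momenta, and to at least 5.2 and 4.0 with recoil
resolutions of 15 and 20 GeV. The signal to background ratio, which was the main
obstacle in this channel, rises from 0.03\% to more than 7\%.

\end{document}
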